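\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Si}{\mathfrak S}
\newcommand{\zA}{\mathsf A}
\newcommand{\zC}{\mathsf C}
\newcommand{\hC}{\hat C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\ut}{\underline\theta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\mer}{\mathrm{mer}}
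\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}

\title[Imaginary cuspidal algebras and affine generalized Schur algebras]
{Imaginary cuspidal quotients of quiver Hecke superalgebras\\
and affine generalized Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bar R_{d\de}$ be the imaginary cuspidal quotient of the quiver Hecke
superalgebra of type $A_{2\ell}^{(2)}$. For one particular convex preorder,
Kleshchev proved that $\bar R_{d\de}$ is Morita superequivalent to a
non-negatively graded algebra $\zC(n,d)$, and he computed the degree zero
component of that algebra.

We compute $\zC(n,d)$ in all degrees. Over the integers it is an explicit
lattice, with an explicit basis, in the Schur algebra of the affine Brauer tree
superalgebra. We also prove that $\bar R_{d\de}$ is free over $\Z$, and that its
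graded Morita superequivalence class does not depend on the convex preorder.
This describes the imaginary cuspidal algebra, up to Morita superequivalence,
for every $d$, every convex preorder and every commutative ground ring.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and general description of main results}
Fix $\ell\ge1$, and let $R_\theta$ be the quiver Hecke superalgebra of type
$A_{2\ell}^{(2)}$ defined in \cite{KKT}. After a convex preorder on the positive
roots has been chosen, the irreducible $R_\theta$-modules can be assembled from
modules over the cuspidal algebras $\bar R_{m\be}$, see \cite{KL}. The difficult
case is that of the null root $\be=\de$. It is also the case needed for RoCK
blocks of double covers of symmetric groups \cite{KL,K2}.

For a special preorder $\preceq_0$, Kleshchev \cite{K1} constructed
non-negatively graded superalgebras $\zC(n,d)$ which are graded Morita
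superequivalent to $\bar R_{d\de}$ when $n\ge d$. He proved that
\[
\zC(n,d)^0\cong\bigoplus_{d_0+\dots+d_{\ell-1}=d}
S(n,d_0)\otimes\dots\otimes S(n,d_{\ell-1}),
\]
where the $S(n,m)$ are the classical Schur algebras. This determines the
irreducible modules. It does not determine the components of positive degree,
and \cite{K1} also leaves open whether $\bar R_{d\de}$ is torsion-free over
$\Z$. The algebra as a whole had been described for $\preceq_0$ over fields of
characteristic $0$ or greater than $d$. There it is Morita superequivalent to
the affine Brauer tree superalgebra $H_d$, by \cite{KL}.

We determine the whole algebra, with no restriction on the ground ring or on
the preorder. The answer is an affine version of the generalized Schur algebras
of \cite{KM3}.

\subsection{Earlier work}
For ordinary quiver Hecke algebras of untwisted simply laced affine type,
Kleshchev and Muth \cite{KM2} described the imaginary cuspidal algebra in
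characteristic zero or large characteristic. In arbitrary characteristic,
Maksimau and Minets \cite{MM1,MM2} treated type $A_1^{(1)}$. For the other
simply laced types there are conjectures of Lai and Minets \cite{LM} and of
Davidson, Kujawa and Muth \cite{DKM}. Our main theorem is a counterpart of these
conjectures for the superalgebras of type $A_{2\ell}^{(2)}$, and our basis is
modelled on the web bases of \cite{SW,DKM}. The comparison with an endomorphism
algebra of permutation modules follows the treatment of RoCK blocks in
\cite{EK,K2}. We do not prove the conjectures of \cite{LM,DKM}, and we describe
our algebra by a basis and a multiplication rule, not by defining relations.

Still for ordinary quiver Hecke algebras, stratifications in arbitrary
characteristic are due to Murata \cite{M1}; see \cite{KM1} for earlier freeness
results. Reflection functors were constructed in \cite{Ka,KKOP,M2}, and they are
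used in \cite{M3} to change the convex order in untwisted affine types. These
papers do not cover superalgebras, and we give direct arguments instead.

\subsection{Statements of the main results}\label{SSMain}
Everything is defined over $\Z$ unless we say otherwise. Put
$J=\{0,\dots,\ell-1\}$. Consider the quiver with vertex set $J$, arrows
$a^{[i,j]}$ for $|i-j|=1$, and a loop $u$ at $0$. The \emph{Brauer tree
superalgebra} $\zA$ is its path algebra modulo the following relations. Paths of
length three vanish, paths of length two which are not cycles vanish, and all
cycles of length two at $j$ are equal to one element $c^{[j]}$. The arrows are
odd of degree $2$, and the trivial paths are denoted $e^{[j]}$.

Adjoin an even variable $z$ of degree $4$ which commutes with the $e^{[j]}$ and
anticommutes with the arrows. The resulting algebra $\zA[z]$ has the basis
\[
\cB=\{e^{[j]}z^k,\ c^{[j]}z^k,\ a^{[i,j]}z^k,\ uz^k\mid k\ge0\}.
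\]
We call the elements $e^{[j]}z^k$ \emph{plain}. Fix a total order on $\cB$ in
which the plain elements come last.

The \emph{affine Brauer tree superalgebra} $H_d$ of \cite{KL,K1} is
$\zA[z]^{\otimes d}\otimes\Z\Si_d$ as a graded superspace, and both factors are
subalgebras. The group $\Si_d$ permutes the factors of $\zA^{\otimes d}$ with
the usual signs, $s_r$ commutes with $z_t$ for $t\ne r,r+1$, and
\begin{equation}\label{EH}
s_rz_r=z_{r+1}s_r+\Big(u\otimes u+
\sum_{j}(c^{[j]}\otimes e^{[j]}+e^{[j]}\otimes c^{[j]})
+\sum_{|i-j|=1}a^{[i,j]}\otimes a^{[j,i]}\Big)_{r,r+1}.
\end{equation}

A \emph{colored composition} $\la$ of $d$ is a composition whose parts $\la_s$
carry colors $i_s\in J$. Parts equal to zero have no effect on any of our
constructions. Put
\[
e^\la=\bigotimes_s(e^{[i_s]})^{\otimes\la_s},\qquad
x_\la=e^\la\sum_{w\in\Si_\la}w,\qquad \la!=|\Si_\la|.
\]
Let $H_\Q=\Q\otimes H_d$. We identify $x_\mu H_\Q x_\la$ with
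$\Hom_{H_\Q}(x_\la H_\Q,x_\mu H_\Q)$ by evaluating at $x_\la$. Composition is
then given by
\begin{equation}\label{EProd}
\xi\circ\xi'=\xi\xi'/\la!\qquad
(\xi\in x_\mu H_\Q x_\la,\ \xi'\in x_\la H_\Q x_\nu).
\end{equation}

Suppose that $\la$ has colors $i_s$ and $\mu$ has colors $j_r$. A \emph{label} is
a triple $(r,s,b)$ with $b\in\cB\cap e^{[j_r]}\zA[z]e^{[i_s]}$. It is called odd
or plain if $b$ is. Let $\mathcal M(\mu,\la)$ be the set of multisets of $d$
labels in which no odd label is repeated, exactly $\mu_r$ labels have first
entry $r$, and exactly $\la_s$ labels have second entry $s$.

Given $M\in\mathcal M(\mu,\la)$, list its labels as $(r_k,s_k,b_k)$,
$1\le k\le d$, ordered first by $s$, then by $r$, then by $b$. Put
$b_M=b_1\otimes\dots\otimes b_d$. Let $w_M$ be the shortest permutation sending
each $k$ into the part $r_k$ of $\mu$. Let $M!$ be the product of the factorials
of the multiplicities of the \emph{plain} labels. Define
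\[
\eta_M=\frac1{M!}\,x_\mu\,w_M\,b_M\,x_\la,\qquad
T(\mu,\la)=\sum_{M\in\mathcal M(\mu,\la)}\Z\,\eta_M .
\]
Finally, $T(n,d)$ is the direct sum of the $T(\mu,\la)$ over all colored
compositions $\la,\mu$ of $d$ with $n\ell$ parts and color sequence
$0^n1^n\cdots(\ell-1)^n$.

\begin{Main}\label{TA}
For every convex preorder and every $d$, the algebra $\bar R_{d\de}$ is a free
$\Z$-module.
\end{Main}

\begin{Main}\label{TB}
The elements $\eta_M$ form a basis of $T(n,d)$, this lattice is closed under the
product \eqref{EProd}, and there is an isomorphism of graded superalgebras
\[
\zC(n,d)\cong T(n,d).
\]
In particular, over every field,
\[
\sum_{d\ge0}\dim_{q,\pi}\zC(n,d)\,t^d=\prod_{k\ge0}
\frac{(1+\pi q^{4k+2}t)^{(2\ell-1)n^2}}
{(1-q^{4k}t)^{\ell n^2}(1-q^{4k+4}t)^{\ell n^2}},
\]
where $q$ records the degree and $\pi$ the parity.
\end{Main}

\begin{Main}\label{TC}
Let $\Bbbk$ be any commutative ring and let $n\ge d$. For every convex preorder,
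$\Bbbk\otimes\bar R_{d\de}$ is graded Morita superequivalent to
$\Bbbk\otimes T(n,d)$.
\end{Main}

The degree zero part of Theorem~\ref{TB} is Kleshchev's theorem, which we use in
the proof. The choice of lattice is essential. If $\la=\mu$ has a single part
and $M$ consists of $d$ copies of $(1,1,c^{[j]})$, then
$\eta_M=d!\,(c^{[j]})^{\otimes d}x_\la$. So for $d>1$ the algebra $T(n,d)$ is
strictly smaller than $\End_{H_d}(\bigoplus x_\la H_d)$, and the natural map
between the two is not injective modulo any prime that is at most $d$.

\subsection{Contents of the paper}
Section~\ref{SBack} collects the results we quote. Theorem~\ref{TA} is proved in
Section~\ref{SFree}. It allows us to compute inside $H_\Q$. In
Section~\ref{SMerge} we reduce Theorem~\ref{TB} to compositions with one part,
and Section~\ref{SOne} contains the main calculation for that case.
Theorem~\ref{TB} is proved in Section~\ref{SBasis}, and Theorem~\ref{TC} in
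Section~\ref{SRefl}.

\section{Background and generalities}\label{SBack}

\subsection{Lie theory}
Let $I=\{0,\dots,\ell\}$. We realize the simple roots as
\[
\al_0=\tfrac12\de-\eps_1,\qquad \al_i=\eps_i-\eps_{i+1}\ \ (0<i<\ell),\qquad
\al_\ell=2\eps_\ell .
\]
Their square lengths are $2$, $4$ and $8$, and
$\de=2\al_0+\dots+2\al_{\ell-1}+\al_\ell$. The real roots are
\[
\pm\eps_a+(\Z+\tfrac12)\de,\qquad \pm\eps_a\pm\eps_b+\Z\de\ \ (a\ne b),\qquad
\pm2\eps_a+2\Z\de .
\]
Their images $\bar\be$ modulo $\de$ form a root system of type $BC_\ell$. Its
Weyl group is generated by the simple reflections $\sigma_1,\dots,\sigma_\ell$.

A total preorder on the positive roots is \emph{convex} if the equivalent roots
are exactly the proportional ones, and $\be\preceq\be+\gamma\preceq\gamma$
whenever $\be\preceq\gamma$ and $\be+\gamma$ is a root. For the preorder
$\preceq_0$ of \cite{K1}, a positive real root satisfies $\be\prec_0\de$ exactly
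when
\begin{equation}\label{ESpecial}
\bar\be\in\{\eps_a,\ 2\eps_a\}\cup\{\eps_b\pm\eps_a\mid a<b\}.
\end{equation}

\begin{Lemma}\label{LChi}
For every convex preorder there is a linear function $\chi$ with $\chi(\de)=0$
which is positive on the roots $\succ\de$ and negative on the roots $\prec\de$.
If $\chi_0$ is such a function for $\preceq_0$, we may take $\chi=\chi_0\circ w$
for some $w\in\langle\sigma_1,\dots,\sigma_\ell\rangle$.
\end{Lemma}
\begin{proof}
By convexity, $\be$ and $\be+m\de$ lie on the same side of $\de$, so the side
depends only on $\bar\be$. Roots with opposite images add up to a multiple of
$\de$, so they lie on opposite sides. If $\bar\be+\bar\gamma\in BC_\ell$, the
list of real roots shows that positive lifts $\be,\gamma$ can be chosen whose
sum is a root. Thus $\{\bar\be\mid\be\succ\de\}$ is a closed subset of $BC_\ell$
containing exactly one root from each opposite pair. Such a subset is a positive
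system \cite[Ch.~VI, \S1.7]{B}, and the Weyl group is transitive on positive
systems.
\end{proof}

\subsection{Quiver Hecke superalgebras}
We use the conventions of \cite[\S3.3]{K1}. If $\theta$ has height $n$, then
$R_\theta$ is generated by idempotents $1_{\bi}$ for the words $\bi\in I^\theta$,
dots $y_1,\dots,y_n$, and crossings $\psi_1,\dots,\psi_{n-1}$. On $1_{\bi}$, the
dot $y_r$ has degree $(\al_{i_r}|\al_{i_r})$ and $\psi_r$ has degree
$-(\al_{i_r}|\al_{i_{r+1}})$. The odd generators are the dots on $0$-strands and
the crossings of two $0$-strands. Different dots supercommute. On $1_{\bi}$ we
have
\[
\psi_ry_{r+1}\mp y_r\psi_r=y_{r+1}\psi_r\mp\psi_ry_r=\de_{i_r,i_{r+1}},\qquad
\psi_r^2=Q_{i_r,i_{r+1}}(y_r,y_{r+1}),
\]
with the lower sign exactly when $i_r=i_{r+1}=0$. Here $Q_{i,i}=0$,
$Q_{j,i}(X,Y)=Q_{i,j}(Y,X)$, and $Q_{i,j}=1$ for $|i-j|>1$. The polynomial
$Q_{i,i+1}$ is $X^4-Y$ if $\ell=1$, it is $X^2-Y$ if $\ell>1$ and
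$i\in\{0,\ell-1\}$, and it is $X-Y$ otherwise.

For any choice of reduced expressions, the elements $F\psi_w1_{\bi}$, with $F$ an
ordered monomial in the dots, form a basis \cite{KKT}. Changing a reduced
expression changes $\psi_w1_{\bi}$ by a sign and by terms involving shorter
permutations. There is an anti-automorphism $\tau$ fixing the generators. For
$\ut=(\theta_1,\dots,\theta_m)$ with sum $\theta$, we have the parabolic
subalgebra
$R_{\ut}=\bigotimes R_{\theta_a}\subseteq1_{\ut}R_\theta1_{\ut}$. The right
$R_{\ut}$-module $R_\theta1_{\ut}$ is free on the $\psi_w$ with $w$ a shuffle.

The algebra $R_{m\al_i}$ is a nil-Hecke algebra for $i\ne0$ and an odd nil-Hecke
algebra for $i=0$. We need the following facts from \cite{KhL,EKL}. The divided
power idempotent $f=1_{i^{(m)}}=\psi_{w_0}y_2y_3^2\cdots y_m^{m-1}$ is
\emph{full}, meaning that it generates the unit ideal. It satisfies
\begin{equation}\label{ENil}
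f\psi_{w_0}=\psi_{w_0},\qquad \psi_rf=0,\qquad
1-f\in\textstyle\sum_rR_{m\al_i}\psi_r .
\end{equation}
The map $P\mapsto Pf$ is an isomorphism from the ring of (odd) symmetric
polynomials, that is, the joint kernel of the divided differences, onto
$fR_{m\al_i}f$. That ring is spanned by the ordered monomials in the
coefficients of
\begin{equation}\label{EGen}
\prod_{k=1}^m(t-y_k)\quad(i\ne0),\qquad
\prod_{k=1}^m\big(t+(-1)^ky_k\big)\quad(i=0).
\end{equation}
Here and below $t$ is an even central variable.

A word in $I^{d\de}$ is \emph{cuspidal} if the weight of each prefix is a sum of
roots $\preceq\de$ and the weight of each suffix is a sum of roots $\succeq\de$.
The algebra $\bar R_{d\de}$ is the quotient of $R_{d\de}$ by the idempotents of
the non-cuspidal words. The next lemma applies to any quotient of this kind.

\begin{Lemma}\label{LPar}
Let $W\subseteq I^\theta$ and $W_a\subseteq I^{\theta_a}$. Let $R'$ and $R'_a$
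be the quotients of $R_\theta$ and $R_{\theta_a}$ by the idempotents of the words
outside these sets, and put $R'_{\ut}=\bigotimes R'_a$. Assume that
\begin{enumerate}
\item[(a)] every shuffle of words $\bi^a\in W_a$ lies in $W$;
\item[(b)] if $\bi^a\in I^{\theta_a}$ and $\bi^1\cdots\bi^m\in W$, then
$\bi^a\in W_a$ for all $a$.
\end{enumerate}
Then $R'1_{\ut}\cong R_\theta1_{\ut}\otimes_{R_{\ut}}R'_{\ut}$ and
$1_{\ut}R'\cong R'_{\ut}\otimes_{R_{\ut}}1_{\ut}R_\theta$. Moreover,
$1_{\ut}R'1_{\ut}\cong R'_{\ut}$ provided that
\begin{enumerate}
\item[(c)] no non-trivial shuffle of words $\bi^a\in W_a$ lies in
$I^{\theta_1}\times\dots\times I^{\theta_m}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By (b), $R'1_{\ut}$ is a quotient of the induced module. By (a), the induced
module is an $R'$-module generated by $1_{\ut}\otimes1$, so it is a quotient of
$R'1_{\ut}$. The two maps are mutually inverse. The right-handed statement is
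proved in the same way, and the last one follows from the shuffle basis.
\end{proof}

\subsection{Gelfand--Graev idempotents}\label{SSGG}
Write $\hC_d$ for the algebra $\bar R_{d\de}$ attached to $\preceq_0$. For
$j\in J$, consider the divided power word
\[
\boldsymbol l^{m,j}=\ell^{(m)}(\ell-1)^{(2m)}\cdots(j+1)^{(2m)}\,
j^{(m)}\cdots1^{(m)}\,0^{(2m)}\,1^{(m)}\cdots j^{(m)}.
\]
We call its factors \emph{blocks}. For a colored composition $\la$, let
$f^\la\in\hC_d$ be the divided power idempotent of the concatenation of the
words $\boldsymbol l^{\la_s,i_s}$. Let $\zC(\mu,\la)$ be $f^\mu\hC_df^\la$ with
the degree shifted by $t_\la-t_\mu$ and the parity by $\epsilon_\la-\epsilon_\mu$,
where
\[
t_\la=\sum_s\big((2\ell+1)\la_s+(2i_s-4\ell)\la_s^2\big),\qquad
\epsilon_\la=\sum_s\la_si_s .
\]
The algebra $\zC(n,d)$ is the direct sum of the $\zC(\mu,\la)$ over the same
pairs that define $T(n,d)$. We quote the following results, which are stated in
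\cite{K1} over any principal ideal domain of characteristic zero.

\smallskip\noindent
\textbf{(F1)} \cite[Theorems A, F, I]{K1} Each $\zC(\mu,\la)$ is non-negatively
graded. If $n\ge d$, then $\zC(n,d)$ is graded Morita superequivalent to $\hC_d$.

\smallskip\noindent
\textbf{(F2)} \cite[\S\S4.2, 5.1]{K1} The sum of the $\zC(\mu,\la)$ over the
colored compositions with all parts equal to $1$ is isomorphic to $H_d$, with
$f^\la$ corresponding to $e^\la$. The isomorphism respects parabolic embeddings
up to signs that depend only on colors and parities. No signs occur when only
one color is present. (To arrange this we compose, if necessary, with the
automorphism $u\mapsto-u$ of $H_d$.) If $d=1$, $f=f^{(1,j)}$, and $y,y'$ are the
dots on the two $0$-strands, then
\[
ze^{[j]}=(-1)^{j+1}fyy'f,\qquad\text{and}\qquad u=fy'f\ \text{ when }j=0.
\]

\smallskip\noindent
\textbf{(F3)} \cite[Theorems G, H]{K1} If all parts of $\la$ and $\mu$ have the
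same color, then
$\zC(\mu,\la)^0\cong\Hom_{\Z\Si_d}(x_\la\Z\Si_d,x_\mu\Z\Si_d)$, compatibly with
composition. For $\la=\mu=(1^d)$, this is left multiplication by
$\Z\Si_de^\la\subseteq H_d$. The element $g_\la$ corresponding to the map
$\Z\Si_d\to x_\la\Z\Si_d$, $1\mapsto x_\la$, is the tensor product of the
analogous elements for the parts of $\la$.

\smallskip\noindent
\textbf{(F4)} \cite[\S4.1]{K1} The image of the parabolic subalgebra in
$1_{\la\de}\hC_d1_{\la\de}$ is $\hC_\la=\bigotimes_s\hC_{\la_s}$. The bimodule
$1_{\mu\de}\hC_d1_{\la\de}$ has a Mackey filtration indexed by the non-negative
integer matrices $N=(n_{rs})$ with row sums $\mu$ and column sums $\la$. Let
$\nu$ and $\nu'$ list the entries of $N$ by columns and by rows. The
corresponding layer is
$\hC_\mu1_{\nu'\de}\otimes_{\hC_{\nu'}}1_{\nu\de}\hC_\la$, where
$\hC_{\nu'}\cong\hC_\nu$ by permuting the factors. It is generated by the element
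$\psi_N$ that performs this permutation on the strands.

\section{Freeness of cuspidal algebras}\label{SFree}

The filtration in this section imitates the Harder--Narasimhan stratification of
the representations of a quiver \cite{Re,FR}. The product $\mathcal E$ below
plays the role of the Euler class in the geometric argument. Compare also the
injectivity of $R$-matrices used in \cite{M1}.

\subsection{Harder--Narasimhan types}
Fix any real linear function $\chi$ on the root lattice. The \emph{slope} of
$\theta$ is $\chi(\theta)/\hgt\theta$. A word in $I^\theta$ is \emph{semistable}
if no prefix has slope greater than that of $\theta$. Let $R^\chi_\theta$ be the
quotient of $R_\theta$ by the idempotents of the other words.

The \emph{path} of a word joins the points
$(k,\chi(\al_{i_1}+\dots+\al_{i_k}))$, and its \emph{polygon} is the least
concave majorant of the path. Cutting the word at the corners of its polygon
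factors it into semistable words of strictly decreasing slopes. The tuple
$\ut=(\theta_1,\dots,\theta_m)$ of their weights is the \emph{type} of the word.
Order the types totally so that a strictly lower polygon gives a smaller type.
The smallest type is $(\theta)$. Let $\mathcal J_{\ge\ut}$ and
$\mathcal J_{>\ut}$ be the ideals of $R_\theta$ generated by the idempotents of
the words of type $\ge\ut$ and $>\ut$.

Consider a shuffle of semistable words $\bi^a\in I^{\theta_a}$. If a prefix takes
$k_a$ letters from $\bi^a$, then $\chi$ of its weight is at most
$\sum_ak_a\,\mathrm{slope}(\theta_a)$. Hence the path lies weakly below the
polygon of $\ut$, and it passes through all the corners only for the trivial
shuffle. On the other hand, the path of any word in
$I^{\theta_1}\times\dots\times I^{\theta_m}$ passes through all these corners.
Its polygon is strictly higher than that of $\ut$ unless every factor is
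semistable. So conditions (a)--(c) of Lemma~\ref{LPar} hold for
$R'=R_\theta/\mathcal J_{>\ut}$ and $R'_a=R^\chi_{\theta_a}$. Therefore
multiplication gives a surjection
\begin{equation}\label{EMult}
X_{\ut}:=R_\theta1_{\ut}\otimes_{R_{\ut}}R^\chi_{\ut}\otimes_{R_{\ut}}
1_{\ut}R_\theta\longrightarrow\mathcal J_{\ge\ut}/\mathcal J_{>\ut},
\end{equation}
and its kernel is annihilated by $1_{\ut}$.

\subsection{Associated primes}
In this subsection we work over a field $\F$. Let $n=\hgt\theta$ and put
\[
Y_r=\sum_{\bi}y_r^{\,8/(\al_{i_r}|\al_{i_r})}1_{\bi},\qquad
\mathcal P=\F[Y_1,\dots,Y_n].
\]
The ring $\mathcal P$ is a commutative polynomial ring, $R_\theta$ is finitely
generated over it, and $\mathcal P^{\Si_n}$ is central in $R_\theta$.

\begin{Lemma}\label{LAss}
Let $V$ be an $R_\theta$-module, $\fp\in\Ass_{\mathcal P}(1_{\bi}V)$, and
$Y_r-Y_{r+1}\notin\fp$. Then $s_r\fp\in\Ass_{\mathcal P}(1_{s_r\bi}V)$.
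\end{Lemma}
\begin{proof}
If $i_r\ne i_{r+1}$, put $\varphi=\psi_r$. Then $\varphi^21_{\bi}$ divides
$(Y_r-Y_{r+1})1_{\bi}$. If $i_r=i_{r+1}=i$, then on $1_{\bi}$ we have
\[
\psi_rY_r=Y_{r+1}\psi_r+D,\qquad \psi_rY_{r+1}=Y_r\psi_r-D.
\]
Up to sign, $D$ is $1$ for $i=\ell$, it is $y_r+y_{r+1}$ for $0<i<\ell$, and it
is $(y_r^2+y_{r+1}^2)(y_r-y_{r+1})$ for $i=0$. In each case $D$ commutes with
$\psi_r$ and with $\mathcal P$. Put $\varphi=(Y_{r+1}-Y_r)\psi_r+D$. Then
$\varphi^2=D^2$, which divides $(Y_r-Y_{r+1})^3$. In all cases
$\varphi F=s_r(F)\varphi$ for $F\in\mathcal P$.

If $v\in1_{\bi}V$ has annihilator $\fp$, it follows that $\varphi$ is injective
on $\mathcal Pv\cong\mathcal P/\fp$. Hence $\varphi v$ has annihilator $s_r\fp$.
\end{proof}

\begin{Theorem}\label{THN}
Over any field, the maps \eqref{EMult} are isomorphisms, and $Y_1\cdots Y_n$ acts
injectively on $R^\chi_\theta$.
\end{Theorem}
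\begin{proof}
We use induction on $n$.

\emph{Step 1: the map \eqref{EMult} is injective.} This is clear for
$\ut=(\theta)$, so let $m\ge2$. Let $\mathcal E$ be the product of the
$Y_r-Y_s$, $r<s$, over all pairs of positions in different factors of $\ut$. The
part of $\mathcal E$ that belongs to two factors $a<b$ is a power of the product
of the $Y_r$ in factor $a$, plus terms of positive degree in factor $b$. Apply it
to a non-zero element and look at the component of lowest degree in factor $b$.
The inductive hypothesis shows that the result is non-zero. Thus $\mathcal E$
acts injectively on $R^\chi_{\ut}$, and hence on the free $R_{\ut}^\chi$-module
$V=R^\chi_{\ut}\otimes_{R_{\ut}}1_{\ut}R_\theta$.

Suppose that the kernel $K$ is non-zero, and choose $\fp\in\Ass(1_{\bi}K)$. As a
$\mathcal P$-module, $X_{\ut}$ is filtered by the twists of $V$ by shuffles $w$.
So $\bi=w\bj$ and $\fp=w\mathfrak q$ for some shuffle $w$ and some
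$\mathfrak q\in\Ass(1_{\bj}V)$. We know that $\mathcal E\notin\mathfrak q$. A
reduced expression for $w^{-1}$ only exchanges strands from different factors.
Lemma~\ref{LAss} therefore gives $\mathfrak q\in\Ass(1_{\bj}K)$. This
contradicts $1_{\ut}K=0$.

\emph{Step 2: no non-zero element of $R^\chi_\theta$ is killed by all the $Y_r$.}
We use depth and local cohomology over $\mathcal P^{\Si_n}$, with respect to the
irrelevant ideal $\mathfrak m$; see \cite{BH}. As a
$\mathcal P^{\Si_n}$-module, $X_{\ut}$ is a finite direct sum of copies of
$R^\chi_{\ut}$. Its depth may be computed over the finite extension consisting of
the polynomials symmetric in each factor of $\ut$. If $m\ge2$, then by induction
the products of the $Y_r$ over the individual factors form a regular sequence. So
the depth is at least $2$. By Step~1, the kernel $\mathcal J$ of
$R_\theta\to R^\chi_\theta$ is filtered by such modules, and hence
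$H^1_{\mathfrak m}(\mathcal J)=0$. Since $H^0_{\mathfrak m}(R_\theta)=0$, we get
$H^0_{\mathfrak m}(R^\chi_\theta)=0$.

\emph{Step 3: $Y_1\cdots Y_n$ acts injectively.} If it does not, there is
$\fp\in\Ass(1_{\bi}R^\chi_\theta)$ for which $S=\{r\mid Y_r\in\fp\}$ is
non-empty. By Step~2, $S$ is a proper subset. Let $\al$ be the weight of the
letters in $S$. By Lemma~\ref{LAss}, we can move these letters to the left end,
or to the right end, and still have an associated prime. So both $\al$ and
$\theta-\al$ are weights of prefixes of semistable words, and they have the same
slope as $\theta$. Conditions (a) and (b) of Lemma~\ref{LPar} then hold for
semistable words. Hence $1_{\al,\theta-\al}R^\chi_\theta$ is free over
$R^\chi_\al\otimes R^\chi_{\theta-\al}$. But it has a non-zero element killed by
$Y_1$. This contradicts the inductive hypothesis for $\al$.
\end{proof}

\subsection{Proof of Theorem~\ref{TA}}
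We prove a little more.

\begin{Theorem}\label{TFree}
Every $R^\chi_\theta$ is a free $\Z$-module. If $\chi$ is attached to a convex
preorder as in Lemma~\ref{LChi}, then $\bar R_{d\de}=R^\chi_{d\de}$.
\end{Theorem}
\begin{proof}
Over any field, Theorem~\ref{THN} expresses the graded dimension of
$1_{\bi}R^\chi_\theta1_{\bj}$ through that of $1_{\bi}R_\theta1_{\bj}$ and the
analogous dimensions in smaller heights. The expression does not involve the
field. By induction these dimensions are independent of the field. The graded
components of $R^\chi_\theta$ are finitely generated abelian groups, so they are
free.

Cuspidal words are semistable. It remains to show that the idempotent of a
non-cuspidal word vanishes in $R^\chi_{d\de}$. By freeness it suffices to show
that it kills every irreducible graded $R^\chi_{d\de}$-module $L$ over
$\mathbb C$. By \cite[Theorem 3.3.13]{KL}, there is a decomposition
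$d\de=\sum m_\be\be$ into multiples of indivisible roots, listed in decreasing
order, such that $L$ has non-zero restriction to the corresponding parabolic
subalgebra. Moreover $L$ is cuspidal if only $\be=\de$ occurs. Semistability
excludes the roots $\be\succ\de$. Then $\chi(d\de)=0$ excludes the roots
$\be\prec\de$.
\end{proof}

\section{Merges and splits}\label{SMerge}

From here to the end of Section~\ref{SBasis} we work with $\preceq_0$.

\subsection{The comparison map}
For a composition with one part, (F3) provides degree zero elements $g$ and $h$
corresponding to $1\mapsto x_{(d)}$ and to the inclusion
$x_{(d)}\Z\Si_d\to\Z\Si_d$. Taking tensor products over the parts gives degree
zero elements $g_\la\in f^\la\hC_de^\la$ and $h_\la\in e^\la\hC_df^\la$ for every
colored composition $\la$. They satisfy
\begin{equation}\label{EGH}
h_\la g_\la=x_\la,\qquad g_\la h_\la=\la!\,f^\la,\qquad
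g_\la w=g_\la,\quad wh_\la=h_\la\quad(w\in\Si_\la).
\end{equation}
Let $\nu$ be a refinement of $\la$, with the inherited colors. Applying (F3) to
each part of $\la$, we obtain the \emph{merge} $\mer\in\zC(\la,\nu)^0$ and the
\emph{split} $\spl\in\zC(\nu,\la)^0$, with
\[
\mer\cdot g_\nu=g_\la,\qquad h_\nu\cdot\spl=h_\la .
\]
If $\la$ has one part, these elements generate the respective degree zero
components, which have rank one.

\begin{Lemma}\label{LPhi}
The maps $\Phi:\zC(\mu,\la)\to x_\mu H_\Q x_\la$, $\xi\mapsto h_\mu\xi g_\la$,
are injective, preserve degree and parity, and take products to the products
\eqref{EProd}. Their images lie in $H_d$.
\end{Lemma}
\begin{proof}
By \eqref{EGH} we have $\Phi(\xi)\Phi(\xi')=\la!\,\Phi(\xi\xi')$, where $\la$ is
the middle composition, and $g_\mu\Phi(\xi)h_\la=\mu!\,\la!\,\xi$. Injectivity
now follows from Theorem~\ref{TA}. The other claims follow from (F2).
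\end{proof}

\subsection{Restricting a Gelfand--Graev idempotent}
The next two lemmas extend computations from \cite[\S5.2]{K1}.

\begin{Lemma}\label{LWord}
If a cuspidal word in $I^{m\de}$ begins with
$\ell^m(\ell-1)^{2m}\cdots(j+1)^{2m}j^{a_j}\cdots1^{a_1}0^{2m}$, then $a_i\ge m$
for $1\le i\le j$.
\end{Lemma}
\begin{proof}
Write $[\be:i]$ for the coefficient of $\al_i$ in $\be$. By \eqref{ESpecial}, a
root $\be\preceq_0\de$ satisfies $[\be:0]\le2[\be:\ell]$. Equality holds only for
$k\de$ and $k\de-\al_a-\dots-\al_b$, where $k\ge1$ and $0<a\le b<\ell$. The
weight of the given prefix is a sum of roots $\preceq_0\de$, and equality holds
for the sum. So it holds for each summand $\be$, and then
$[\be:i]\ge[\be:\ell]$ for all $i$.
\end{proof}

Let $f=f^{(d,j)}$, and let $\nu$ be a composition of $d$ with all parts colored
$j$. Cut each block of $\boldsymbol l^{d,j}$ into consecutive pieces of sizes
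proportional to $\nu_1,\nu_2,\dots$. Let $q$ be the permutation that sends the
$r$th pieces, keeping their order, to the positions of
$\boldsymbol l^{\nu_r,j}$ in the concatenated word.

\begin{Lemma}\label{LSplit}
With this notation:
\begin{enumerate}
\item[(i)] $1_{\nu\de}\hC_df=\hC_\nu\,\spl$ and
$f\hC_d1_{\nu\de}=\mer\,\hC_\nu$;
\item[(ii)] $\spl=\pm\psi_qf$, and $\psi_qFf=q(F)\psi_qf$ for every polynomial
$F$ in the dots, where $q(F)$ is obtained by renaming the variables;
\item[(iii)] the ring $f\hC_df$ is generated by the elements $Pf$, where $P$ is
a coefficient of the polynomial \eqref{EGen} for one of the blocks.
\end{enumerate}
\end{Lemma}
\begin{proof}
The $\hC_\nu$-module $1_{\nu\de}\hC_df$ is generated by the $1_{\nu\de}\psi_wf$
with $w^{-1}$ a shuffle. If $w$ is not increasing on a block, choose a reduced
expression ending with a crossing inside that block. Then $\psi_wf=0$ by
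\eqref{ENil}. Otherwise $w$ divides the word into subwords of weights
$\nu_r\de$, and we may assume that these are cuspidal. By Lemma~\ref{LWord}, the
$r$th subword contains at least $\nu_r$ letters from the left block $i^{(d)}$,
for each $1\le i\le j$. Since $\sum\nu_r=d$, it contains exactly $\nu_r$ of them.
Hence $w=q$.

It follows that, for suitable reduced expressions,
\begin{equation}\label{EShort}
1_{\nu\de}\psi_wf=0\quad\text{if $w\ne q$ and $w$ is not longer than $q$.}
\end{equation}
No two $0$-strands cross in $q$. So dots slide through $\psi_q$ without signs,
and the error terms vanish by \eqref{EShort}. This proves the second claim of
(ii).

Suppose that $r,r+1$ lie in one block of the target word. Then $s_rq=qs_{r'}$,
where $r',r'+1$ lie in one block of the source word. By \eqref{ENil} and
\eqref{EShort}, we have $\psi_r\psi_qf=F\psi_qf$ for a polynomial $F$ whose
degree is that of $\psi_r$. This degree is negative, so $\psi_r\psi_qf=0$. By
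\eqref{ENil}, $\psi_qf=f^\nu\psi_qf$.

Thus $\spl=\xi\psi_qf$ for some $\xi\in f^\nu\hC_\nu f^\nu$. By (F1), both
factors have degree zero, and then $\xi\in\Z$ by (F3). Since $\spl$ generates its
degree zero component, $\xi=\pm1$. This proves (ii) and the first half of (i).

A divided power idempotent and its image under $\tau$ are equivalent by means of
homogeneous elements, by \eqref{ENil}. Applying $\tau$, we see that the right
$\hC_\nu$-module $f\hC_d1_{\nu\de}$ is generated by one homogeneous element of
$f\hC_df^\nu$. As before, this element is $\pm\mer$.

For (iii), note that $f\hC_df$ is spanned by elements $fF\psi_wf$, where $w$
fixes the word and is increasing on blocks. If $w\ne1$, some strands pass from
the left of the $0$-block to its right. Choose a reduced expression which first
moves exactly these strands across the $0$-block. The intermediate word is not
cuspidal by Lemma~\ref{LWord}, so $\psi_wf=0$. The elements $fFf$ that remain
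lie in the image of the (odd) symmetric polynomials of the blocks.
\end{proof}

\subsection{Mackey decomposition}
Let $\la,\mu$ be colored compositions with colors $i_s$ and $j_r$, and let $N$ be
a matrix as in (F4). The composition $\nu$ which lists $N$ by columns has two
colorings. In $\nu^-$ the part $n_{rs}$ has color $i_s$, and in $\nu^+$ it has
color $j_r$.

\begin{Lemma}\label{LMackey}
There are elements $D_N\in\zC(\mu,\nu^+)^0$ such that
$f^\mu\hC_d1_{\la\de}=\sum_ND_N\hC_\la$ and
\[
\zC(\mu,\la)=\sum_ND_N\cdot
\Big(\bigotimes_{s}\bigotimes_r\zC\big((n_{rs},j_r),(n_{rs},i_s)\big)\Big)
\cdot\spl .
\]
\end{Lemma}
\begin{proof}
Multiply the layer for $N$ in (F4) by $f^\mu$ on the left. By
Lemma~\ref{LSplit}(i), applied to each part of $\mu$, the result is generated as
a right $\hC_\la$-module by $D_N=\mer\,\psi_Nf^{\nu^+}$. This element has degree
zero, because $(\de|\de)=0$ and the shift $t_\nu$ does not depend on the order of
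the parts. This proves the first formula. The second follows from
$1_{\nu\de}\hC_\la f^\la=\hC_\nu\,\spl$.
\end{proof}

\begin{Lemma}\label{LPerm}
Suppose that $w\in\Si_d$ permutes the parts of a colored composition $\nu$, is
increasing on each part, and takes $\nu$ to a refinement of $\mu$. Then
$g_\mu w=Dg_\nu$ for some $D\in\zC(\mu,\nu)^0$.
\end{Lemma}
\begin{proof}
Using merges and tensor products, we reduce to the case where
$\nu=((a,i),(b,j))$, $\mu=((b,j),(a,i))$, and $w$ exchanges the two parts. For
$i=j$ the claim follows from (F3). Let $i\ne j$. Apply Lemma~\ref{LMackey} with
$\la=\nu$ to write $g_\mu w=\sum D_N\xi_N$. Here $\xi_N$ has degree zero and lies
in $f^{\rho}\hC_\nu e^\nu$, where $\rho$ is the column reading of $N$ with the
colors of $\mu$. If $\xi_N\ne0$, then $h_\rho\xi_N$ is a non-zero element of
degree zero in $H_a\otimes H_b$. Such an element preserves the colors occurring
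in each factor. This forces $\rho=\nu$, and then $\xi_N\in\Z g_\nu$ by (F3).
\end{proof}

\section{Compositions with one part}\label{SOne}

Fix $j\in J$. Put $Z_d=\zC((d,j),(d,j))$ and
$B=Z_1=e^{[j]}\zA[z]e^{[j]}$. Write $c=c^{[j]}$, and interpret $u$ as $0$ if
$j>0$. The elements $u$ and $c$ generate an ideal $\fr$ of $B$, and
$B/\fr=\Z[z]$. We have $uc=c^2=0$. In color $j$, the relation \eqref{EH} gives
\begin{equation}\label{ERel}
s_1z_1=z_2s_1+c_1+c_2+u_1u_2,\qquad s_1z_2=z_1s_1-c_1-c_2+u_1u_2 .
\end{equation}
In particular, $s_1$ commutes with $z_1z_2$.

Write $h=h_{(d,j)}$ and $x=x_{(d,j)}$. By Lemma~\ref{LSplit}(i), for each
$\xi\in Z_d$ there is $\hat\xi\in B^{\otimes d}$ with $h\xi=\hat\xi h$. Then
$\Phi(\xi)=\hat\xi x$, so $\hat\xi$ is unique and $\xi\mapsto\hat\xi$ is an
injective ring homomorphism. \emph{We identify $Z_d$ with its image in
$B^{\otimes d}$.}

For each block of $\boldsymbol l^{1,j}$, the polynomial \eqref{EGen} defines a
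\emph{block polynomial} $P\in B[t]$. By Lemma~\ref{LSplit}(ii), the polynomial
\eqref{EGen} for the corresponding block of $\boldsymbol l^{d,j}$ becomes
$P^{\otimes d}=P_1P_2\cdots P_d$. By Lemma~\ref{LSplit}(iii), the coefficients of
these $P^{\otimes d}$ generate $Z_d$.

\subsection{The block polynomials}

\begin{Lemma}\label{LBlock}
Put $v=z^2$ if $j>0$, and $v=z^2-cz$ if $j=0$. The block polynomials are:
\begin{enumerate}
\item[(i)] $t-v$ for the block $\ell$, and $t^2-v$ for the blocks $i^{(2)}$ with
$j<i<\ell$;
\item[(ii)] of the form $t\pm z+\gamma c$, with $\gamma\in\Z$, for the blocks
$i$ with $1\le i\le j$;
\item[(iii)] $t^2+ut+(-1)^jz$ for the block $0^{(2)}$.
\end{enumerate}
If $j=0$ and $y,y'$ are the dots on the $0$-strands, then
$(t-y^2)(t-y'^2)f=t^2-ct-z^2$.
\end{Lemma}
\begin{proof}
Let $f=f^{(1,j)}$ and $\dot z=yy'f=(-1)^{j+1}z$. In the odd nil-Hecke algebra,
$fFf=\partial(y'F)f$, where $\partial$ is the odd divided difference. This gives
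\[
fy'f=(y'-y)f,\qquad fy^2f=\dot z .
\]
If $j>0$, then $(y'-y)f=0$ because $B$ has no elements of degree $2$. Now (iii)
follows from (F2). For $j=0$ we get $(y^2+y'^2)f=u^2=c$ and $y^2y'^2f=-z^2$,
which proves the last claim. From $y^4=(y^2+y'^2)y^2-y^2y'^2$ we also get
$fy^4f=z^2-cz$.

Every cuspidal word begins with $\ell$. Work on the idempotent of the ordinary
word underlying $\boldsymbol l^{1,j}$. For $i<\ell$, let $a_i$ be the dot on the
first strand of color $i$. Moving that strand to the left end and back gives
zero. Hence
\begin{equation}\label{EMove}
\prod_rQ_{i,i+1}(a_i,y_r)=0,
\end{equation}
where $r$ runs over the first block of color $i+1$.

We claim that $a_i^2=y_1$ for $\max(j,1)\le i<\ell$, and that for $j<i<\ell$ the
dots $a_i,b_i$ of the block $i^{(2)}$ satisfy $(t-a_i)(t-b_i)=t^2-y_1$. We use
descending induction on $i$. The first statement follows from \eqref{EMove}, and
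from the second statement for $i+1$ if $i<\ell-1$. If $\psi$ is the crossing in
the block $i^{(2)}$, then $0=\psi(a_i^2-y_1)\psi=-(a_i+b_i)\psi$. Since
$\psi b_i-a_i\psi=1$, we get $a_i+b_i=0$, and the second statement follows.

If $j=0$, then \eqref{EMove} now gives $y^4=y_1$, so $y_1f=z^2-cz$. If $j>0$, it
gives $a_j=\dots=a_1=y^2$. So $a_if=\dot z$ for $1\le i\le j$, and $y_1f=z^2$.
This proves (i), and also (ii) for the blocks to the left of $0^{(2)}$.

For $0<i<\ell$, the sum of the dots on the two $i$-strands is central in
$R_\de$. It gives a central element of $\zA[z]$ of degree $4$. Since $z$
anticommutes with all the arrows, including the loop $u$, this element is a
combination of the $c^{[k]}$. This proves (ii) for the remaining blocks.
\end{proof}

Put $X=t^2+ut+z$. By Lemma~\ref{LBlock}(iii), we can write
\[
X^{\otimes d}=\sum_{r=0}^{2d}E_rt^{2d-r}\qquad\text{with }E_r\in Z_d .
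\]
Up to sign, the $E_r$ are the images of the odd elementary symmetric
polynomials. The last of them is
\begin{equation}\label{EDot}
E_{2d}=z_1\cdots z_d\in Z_d .
\end{equation}

\subsection{Two identities}
Define an action $\diamond$ of $\Si_d$ on $B^{\otimes d}$ by
$w\,b\,x=(w\diamond b)\,x$. Let $\Sigma_d$ be the operator by which
$\sum_{k=1}^ds_{k-1}\cdots s_1$ acts. It satisfies
\begin{equation}\label{ERec}
\Sigma_d=1+(1\otimes\Sigma_{d-1})s_1 .
\end{equation}
For $\nu=(1,d-1)$, (F3) gives $h\,\mer=\sum_ks_{k-1}\cdots s_1h_\nu$. So for
$b\in B$ and $\xi\in Z_{d-1}$ we have
\[
b*\xi:=\mer\,(b\otimes\xi)\,\spl=\Sigma_d(b\otimes\xi)\in Z_d .
\]
Let $I_d$ be the span of the elements $b*\xi$ with $b\in\fr$. By
Lemma~\ref{LSplit}(i), we have
$\spl\,Z_d\subseteq(B\otimes Z_{d-1})\,\spl$ and
$Z_d\,\mer\subseteq\mer\,(B\otimes Z_{d-1})$. Hence $I_d$ is a two-sided ideal
of $Z_d$.

\begin{Lemma}\label{LIdent}
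Let $Y=X+c$ and $\tilde X=t^2-ut+z$. In $B^{\otimes d}[t]$ we have
\[
\Sigma_d(c\otimes Y^{\otimes(d-1)})=Y^{\otimes d}-X^{\otimes d},\qquad
2t\,\Sigma_d(u\otimes Y^{\otimes(d-1)})=X^{\otimes d}-\tilde X^{\otimes d}.
\]
\end{Lemma}
\begin{proof}
By \eqref{ERel}, $s_1\diamond(1\otimes Y)=X_1-c_2+u_1u_2$. Multiplying on the
left by $c_2$ and by $u_2$, we obtain
\[
s_1\diamond(c\otimes Y)=X\otimes c,\qquad
s_1\diamond(u\otimes Y)=\tilde X\otimes u-u\otimes c .
\]
Put $C_d=\Sigma_d(c\otimes Y^{\otimes(d-1)})$ and
$U_d=\Sigma_d(u\otimes Y^{\otimes(d-1)})$. By \eqref{ERec},
\[
C_d=c\otimes Y^{\otimes(d-1)}+X\otimes C_{d-1}.
\]
Since $c=Y-X$, the first identity follows by induction. Using it, we find
\[
U_d=u\otimes Y^{\otimes(d-1)}+\tilde X\otimes U_{d-1}-u\otimes C_{d-1}
=u\otimes X^{\otimes(d-1)}+\tilde X\otimes U_{d-1}.
\]
Since $2tu=X-\tilde X$, the second identity also follows by induction.
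\end{proof}

\begin{Proposition}\label{PQuot}
Reduction modulo $\fr$ in each tensor factor induces an isomorphism
$Z_d/I_d\cong\Z[z_1,\dots,z_d]^{\Si_d}$.
\end{Proposition}
\begin{proof}
The first identity of Lemma~\ref{LIdent} shows, by induction on $d$, that
$Y^{\otimes d}\in Z_d[t]$ and that $Y^{\otimes d}\equiv X^{\otimes d}$ modulo
$I_d$. The second identity then shows that $E_r\in I_d$ for odd $r$. Here we
cancel the factor $2$ in the torsion-free ring $B^{\otimes d}$.

Put $G(t)=1+c(t+z)^{-1}\in B[[t^{-1}]]$. Since $uc=0$, we have $Y=X\,G(t^2)$. The
monic polynomial $X^{\otimes d}$ is invertible in $Z_d((t^{-1}))$. So
$G(t)^{\otimes d}$ has coefficients in $Z_d$ and is congruent to $1$ modulo
$I_d$. Taking integer powers of $G(t)$ and $G(-t)$, we get
\begin{equation}\label{EOne}
\big(1+\gamma c\,(t\pm z)^{-1}\big)^{\otimes d}\equiv1\pmod{I_d}\qquad
(\gamma\in\Z).
\end{equation}

Let $O\subseteq Z_d$ be the image of the odd symmetric polynomials of the
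$0$-block. We claim that $Z_d=O+I_d$. It is enough to check that $O+I_d$ contains
the coefficients of $P^{\otimes d}$ for every block polynomial $P$. Note that
$(t-v)^{\otimes d}$ and $(t^2-v)^{\otimes d}$ have the same coefficients.

If $j>0$, the coefficients of $(t\pm z)^{\otimes d}$ lie in $O$. The claim
follows from \eqref{EOne}, Lemma~\ref{LBlock}, and the factorizations
\[
t\pm z+\gamma c=(t\pm z)\big(1+\gamma c\,(t\pm z)^{-1}\big),\qquad
t^2-v=(t-z)(t+z).
\]
If $j=0$, the product $\prod(t-y_k^2)$ over the $0$-block is odd symmetric. So
the coefficients of $(t^2-ct-z^2)^{\otimes d}$ lie in $O$, by
Lemmas~\ref{LSplit}(ii) and~\ref{LBlock}. The claim follows from \eqref{EOne} and
\[
t^2-v=(t^2-ct-z^2)\big(1+c\,(t-z)^{-1}\big).
\]

Thus $Z_d/I_d$ is spanned by the ordered monomials in $E_2,E_4,\dots,E_{2d}$.
Reduction modulo $\fr$ turns $\diamond$ into the permutation action. It therefore
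kills $I_d$, and it sends $E_{2r}$ to the $r$th elementary symmetric polynomial.
So our spanning set maps to a basis of the symmetric polynomials.
\end{proof}

\section{The basis theorem}\label{SBasis}

\subsection{Leading terms}\label{SSLead}
Filter $H_d$ by the total degree in $z_1,\dots,z_d$. The associated graded algebra
is the wreath superproduct $W=\zA[z]\wr\Si_d$. The group $\Si_\mu\times\Si_\la$
permutes the basis $\{w(b_1\otimes\dots\otimes b_d)\}$ of $e^\mu We^\la$ up to
sign. Give the position $k$ the label $(r,s,b_k)$, where $k$ lies in the part $s$
of $\la$ and $w(k)$ lies in the part $r$ of $\mu$. Then the orbits correspond to
the multisets of labels, and a stabilizer consists of the permutations of
positions with equal labels.

If an odd label is repeated, then some element of the stabilizer acts by $-1$,
so the orbit does not contribute to any invariant. Otherwise the multiset is some
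$M\in\mathcal M(\mu,\la)$. In that case the leading term $\bar\eta_M$ of $\eta_M$
is the signed orbit sum multiplied by the factorials of the multiplicities of the
non-plain labels. It follows that the $\eta_M$ form a $\Q$-basis of
$x_\mu H_\Q x_\la$ which is compatible with the filtration.

\begin{Lemma}\label{LLower}
Each $\eta_M$ lies in $\Phi(\zC(\mu,\la))$.
\end{Lemma}
\begin{proof}
Let $\nu$ be the refinement of $\la$ in which each run of equal plain labels is
one part and every other label is a part of size $1$. Then $\nu!=M!$. Let $\nu^-$
and $\nu^+$ be its colorings by $\la$ and by $\mu$. On a part of size $m$ with
label $e^{[j]}z^k$, take the element $E_{2m}^k$ from \eqref{EDot}. On a part with
non-plain label $b$, take $b$ itself. The tensor product
$\xi\in\zC(\nu^+,\nu^-)$ of these elements satisfies
$h_{\nu^+}\xi=\pm b_Mh_{\nu^-}$. By Lemma~\ref{LPerm}, there is $D$ with
$Dg_{\nu^+}=g_\mu w_M$. Hence
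\[
\Phi(D\,\xi\,\spl)
=\frac1{\nu!}\,h_\mu Dg_{\nu^+}\,h_{\nu^+}\xi\,\spl\,g_\la
=\pm\frac1{M!}\,x_\mu w_Mb_Mx_\la.\qedhere
\]
\end{proof}

\begin{Lemma}\label{LOnePart}
If $\la=(d,i)$ and $\mu=(d,j)$, then $\Phi(\zC(\mu,\la))=T(\mu,\la)$.
\end{Lemma}
\begin{proof}
Suppose first that $i\ne j$. All labels are then odd, so the $\bar\eta_M$ form a
$\Z$-basis of the invariants in $e^\mu We^\la$. The elements of the image of
$\Phi$ are invariant and lie in $H_d$. Induction on the filtration shows that
they lie in $T(\mu,\la)$.

Now let $i=j$. If all labels of $M$ are plain, the element
$\Phi^{-1}(\eta_M)\in Z_d$ reduces modulo $\fr$ to a monomial symmetric
polynomial. By Proposition~\ref{PQuot}, these elements span $Z_d$ modulo
$I_d$. Apply this repeatedly to the second factor in $I_d=\fr*Z_{d-1}$. We find
that $\Phi(Z_d)$ is spanned by the elements
\begin{equation}\label{ESpan}
\frac1{M!}\,x\,(b\otimes b_M)\,x,
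\end{equation}
where $0\le m\le d$, $b$ is a tensor product of $m$ non-plain basis elements, and
$M$ is a multiset of $d-m$ plain labels.

For $r<m$, we may replace $b$ by $s_rbs_r$ without changing \eqref{ESpan}. Write
$b$ as an element of $\zA^{\otimes m}$ times a monomial in the $z$'s. By
\eqref{ERel}, $s_rbs_r$ is $b$ with two factors exchanged, up to sign, plus
$b's_r$ for some $b'\in\fr^{\otimes m}$ of lower filtration degree. The last
$s_r$ is absorbed by $x$. By induction on the filtration, we may therefore put
the factors of $b$ in order. If two adjacent factors both equal $uz^k$, then
$s_rbs_r=-b$ exactly, and \eqref{ESpan} is zero. The elements that remain are the
$\eta_{M'}$ with $M'\in\mathcal M(\mu,\la)$.

In both cases the opposite inclusion is Lemma~\ref{LLower}.
\end{proof}

\subsection{Proof of Theorem~\ref{TB}}

\begin{Theorem}\label{TBasis}
For all colored compositions $\la,\mu$ of $d$, the map $\Phi$ is an isomorphism
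from $\zC(\mu,\la)$ onto $T(\mu,\la)$.
\end{Theorem}
\begin{proof}
For $M\in\mathcal M(\mu,\la)$, let $N$ be the matrix which counts the labels of
$M$ by their first two entries. Put $\xi_N=\Phi(D_N)$. By Lemmas~\ref{LMackey}
and~\ref{LOnePart} and the rule \eqref{EProd}, the image of $\Phi$ is spanned by
the elements
\[
\eta'_M=\frac1{M!}\,\xi_N\,b_M\,x_\la\qquad(M\in\mathcal M(\mu,\la)).
\]

Let $K\le\Si_\la$ be the group of permutations of the positions that carry equal
plain labels. It has order $M!$ and commutes with $b_M$. The element $\xi_N$ has
degree zero. So it is an integer combination of permutations, and it is invariant
under $\Si_\mu$ on the left and under $K$ on the right. Breaking it into double
coset sums, we see that $\eta'_M$ is an integer combination of elements
\[
\frac1{|K_w|}\,x_\mu\,w\,b_M\,x_\la,\qquad K_w=K\cap w^{-1}\Si_\mu w .
\]
Let $M'$ be the multiset of labels of $wb_M$, as in \S\ref{SSLead}. The group
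$K_w$ only permutes positions with equal plain labels of $M'$, so $|K_w|$
divides $M'!$. In the filtration degree of $\eta_M$, the displayed element
therefore has as its image either zero or an integer multiple of
$\bar\eta_{M'}$.

Fix a total degree. The matrix which expresses the $\eta'_M$ in the basis
$\{\eta_M\}$ is square and block triangular with respect to the filtration, and
its diagonal blocks are integral. Hence its determinant is an integer. By
Lemma~\ref{LLower}, each $\eta_M$ is an integer combination of the $\eta'_{M'}$,
so the matrix has an integral inverse. Its determinant is therefore $\pm1$, and
the two families span the same lattice.
\end{proof}

Theorem~\ref{TBasis} and Lemma~\ref{LPhi} give the isomorphism in
Theorem~\ref{TB}. The basis of $T(n,d)$ is indexed by the multisets of $d$
elements of $\{1,\dots,n\}^2\times\cB$ in which no odd element is repeated. For
each $k\ge0$, the set $\cB$ has $\ell$ elements $e^{[j]}z^k$, $\ell$ elements
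$c^{[j]}z^k$, and $2\ell-1$ odd elements of degree $4k+2$. This gives the
dimension formula.

\section{Changing the convex preorder}\label{SRefl}

By Lemma~\ref{LChi}, we only need reflections in the even simple roots. We compare
two cuspidal algebras by adding many strands of color $i$ on the left or on the
right. This is suggested by the formula for Saito's crystal reflection, which
also underlies the reflection functors of \cite{Ka,KKOP,M2}. Fix $i\ne0$. Let
$h_i$ be the simple coroot and put $\kappa=(\al_i|\al_i)$.

\subsection{A lemma on words}
The following is a form of a familiar inequality for the crystal $B(\infty)$.

\begin{Lemma}\label{LJump}
Let $V$ be a non-zero finite dimensional $R_\be$-module over a field. If
$a,b\ge0$ and $a+b<\langle h_i,\be\rangle$, then some word of $V$ begins with
$i^{a+1}$ or ends with $i^{b+1}$.
\end{Lemma}
\begin{proof}
View $\bj\mapsto\dim1_{\bj}V$ as a linear function on the free $\Q$-algebra with
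generators $F_j$, $j\in I$. It vanishes on the ideal generated by the elements
$(\operatorname{ad}F_i)^{1-\langle h_i,\al_j\rangle}F_j$, $j\ne i$. Indeed, each
of these relations involves at most one odd strand, so the categorical Serre
relations for ordinary quiver Hecke algebras \cite{KhL,Ro} apply.

The quotient algebra is $U=T(E)\rtimes\Q[F_i]$. Here $T(E)$ is the tensor algebra
on the sum $E$ of the irreducible $\mathfrak{sl}_2$-modules of highest weights
$-\langle h_i,\al_j\rangle$, $j\ne i$. So $U/UF_i^{b+1}$ is the tensor product of
$T(E)$ with the irreducible module of highest weight $b$, and the lowering
operator is left multiplication by $F_i$. Its component of degree $\be$ has
weight $b-\langle h_i,\be\rangle\le-a-1$, so it lies in the image of
$F_i^{a+1}$. Thus $U_\be\subseteq F_i^{a+1}U+UF_i^{b+1}$, and our function cannot
vanish on both summands.
\end{proof}

The algebra $R_\be$ is a finitely generated module over the central subring
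$\Z[Y_1,\dots,Y_n]^{\Si_n}$, where $n=\hgt\be$. Hence it is Noetherian, and its
irreducible graded modules are finite dimensional over prime fields. In a graded
quotient of $R_\be$, a homogeneous idempotent which kills all irreducible graded
modules is zero.

\subsection{Reflection in an even simple root}

\begin{Theorem}\label{TRefl}
Suppose that $\chi(\de)=0$ and $\chi(\al_i)<0$, and put
$\chi'=\chi\circ\sigma_i$. Then $A=R^\chi_{d\de}$ and $A'=R^{\chi'}_{d\de}$ are
graded Morita superequivalent over $\Z$.
\end{Theorem}
\begin{proof}
Let $\theta=d\de$, and let $m$ be the coefficient of $\al_i$ in $\theta$. Take a
large integer $N$. The symbol $O(1)$ stands for quantities bounded independently
of $N$. We call an ideal \emph{deep} if it lies in degrees at least
$\kappa N-O(1)$.

Put $R=R_{\theta+N\al_i}$. For $M\in\{N,N+1\}$, let $e_M$ and $e'_M$ be the
idempotents of $R$ given by $1_{i^{(M)}}$ on the last and on the first $M$
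strands. Put $e=e_N$ and $e'=e'_N$. Let $\cA$ be the quotient of $R$ by the ideal
generated by $e_{N+1}$, by $e'_{N+1}$, and by the symmetric polynomials of
positive degree in the dots on all the $i$-strands. These polynomials are
central. Since $\langle h_i,\theta+N\al_i\rangle=2N$, Lemma~\ref{LJump} shows
that every irreducible graded $\cA$-module has a word ending with $i^N$ and a
word beginning with $i^N$. So $e$ and $e'$ are full in $\cA$.

\emph{Step 1: degree estimates.} Let $M,M'\in\{N,N+1\}$. Consider a basis diagram
which joins a word beginning with $i^{M'}$ to a word ending with $i^M$. At least
$N-m$ of its $i$-strands cross all the strands of other colors. Each of them
contributes $-(\al_i|\theta-m\al_i)=\kappa m$ to the degree. The crossings of two
$i$-strands contribute at least $-\kappa\binom{N+m}2$, and everything else
contributes at least $-O(1)$. So the degree is at least $-\kappa\binom N2-O(1)$.

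On elements fixed by right multiplication by $1_{i^{(M')}}$, right multiplication
by $\psi_{w_0}$ is injective and lowers the degree by $\kappa\binom{M'}2$.
Therefore
\begin{equation}\label{EDeg}
\begin{split}
&e_MRe'_{M'}\text{ lies in degrees}\ge\kappa(M'-N)N-O(1),\\
&e'_{M'}Re_M\text{ lies in degrees}\ge\kappa(M-N)N-O(1).
\end{split}
\end{equation}

\emph{Step 2: the two corners of $\cA$.} Let $R^\circ$ be the quotient of
$R_\theta$ by the idempotents of the words ending with $i$. By Lemma~\ref{LPar},
\[
e\,(R/Re_{N+1}R)\,e\cong R^\circ\otimes\Lambda_N,
\]
where $\Lambda_N$ is the ring of symmetric polynomials in $N$ variables. This is
the polynomial ring over $R^\circ$ in the first $N$ elementary symmetric
polynomials of all the $i$-dots. The remaining elementary symmetric polynomials
generate a deep ideal. By \eqref{EDeg}, the ideal $eRe'_{N+1}Re$ is also deep.
Hence $R^\circ\to e\cA e$ is surjective with deep kernel. In the same way,
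$e'\cA e'$ is a quotient by a deep ideal of $R_\theta$ modulo the words beginning
with $i$.

\emph{Step 3: semistability.} Let $S$ be an irreducible graded $\cA$-module. We
claim that all words of the $R_\theta$-module $eS$ are $\chi$-semistable if and
only if all words of $e'S$ are $\chi'$-semistable.

Assume the first condition. Every word of $S$ is a shuffle of $i^N$ with a word
of $eS$. Since $\chi(\al_i)<0$, the function $\chi$ is non-positive on the weight
of every prefix of a word of $S$. Let $\gamma$ be the weight of a prefix of a
word of $e'S$, and put $\be=N\al_i+\gamma$. The restriction
$1_{\be,\theta-\gamma}S$ is a non-zero $R_\be$-module with no word beginning with
$i^{N+1}$. The number $b=N+\langle h_i,\gamma\rangle$ is positive because $N$ is
large. By Lemma~\ref{LJump}, this restriction has a word ending with $i^b$. So
$\be-b\al_i=\sigma_i\gamma$ is the weight of a prefix of a word of $S$. Hence
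$\chi'(\gamma)=\chi(\sigma_i\gamma)\le0$. The converse is proved in the same way,
using suffixes.

It follows that the idempotents of the $\chi$-unstable words in $e\cA e$ and the
idempotents of the $\chi'$-unstable words in $e'\cA e'$ generate the same ideal
of $\cA$. Let $\bar\cA$ be the quotient by this ideal. Words ending with $i$ are
$\chi$-unstable, and words beginning with $i$ are $\chi'$-unstable. So Step~2
gives
\[
e\bar\cA e\cong A/K,\qquad e'\bar\cA e'\cong A'/K',
\]
with deep ideals $K$ and $K'$.

\emph{Step 4: removing the deep ideals.} Since $e'$ is full, we can write
$e=\sum_kp_kp'_k$ with homogeneous $p_k\in e\bar\cA e'$ and
$p'_k\in e'\bar\cA e$ of opposite degrees and equal parities. By \eqref{EDeg},
these degrees are $O(1)$. The same holds with $e$ and $e'$ exchanged.

The map $a\mapsto(p'_kap_l)_{k,l}$ identifies $A/K$ with
$\epsilon\operatorname{Mat}(A'/K')\epsilon$, where $\epsilon=(p'_kp_l)_{k,l}$.
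Here the matrix algebra is graded using the bidegrees of the $p_k$ as shifts. The
matrix $\epsilon$ is a full idempotent, and the equations which say so involve
only elements of degree $O(1)$. For large $N$, it therefore lifts to a full
idempotent $\tilde\epsilon\in\operatorname{Mat}(A')$. The algebra
$E'=\tilde\epsilon\operatorname{Mat}(A')\tilde\epsilon$ is graded Morita
superequivalent to $A'$, and it maps onto $A/K$ with deep kernel.

The algebra $A$ has a finite homogeneous presentation which does not depend on
$N$. So for large $N$, the projection $A\to A/K$ lifts to a homomorphism of
graded superalgebras $\phi:A\to E'$. The algebra $A'$ is a finitely generated
module over a finitely generated central subring. Since the shifts are bounded,
$E'$ is generated as a ring by elements of degree at most $O(1)$. Hence $\phi$ is
surjective for large $N$. By symmetry, $A'$ maps onto an algebra which is graded
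Morita superequivalent to $A$.

Morita equivalent rings have isomorphic lattices of ideals. Taking preimages
under the two surjections, we obtain an injective order-preserving map $\iota$
from the lattice of ideals of $A$ to itself, with $\iota(0)\supseteq\ker\phi$. If
$\ker\phi\ne0$, then $0\subsetneq\iota(0)\subsetneq\iota^2(0)\subsetneq\cdots$,
which is impossible in a Noetherian ring. Thus $A\cong E'$.
\end{proof}

\subsection{Proof of Theorem~\ref{TC}}
By Lemma~\ref{LChi} and Theorem~\ref{TFree}, the algebra $\bar R_{d\de}$ for the
given preorder is $R^{\chi_0\circ w}_{d\de}$, for some
$w\in\langle\sigma_1,\dots,\sigma_\ell\rangle$. Write $w$ as a product of these
reflections. At each step we pass from a function $\chi$ to $\chi\circ\sigma_i$,
and one of the two is negative on $\al_i$. By Theorem~\ref{TRefl},
$\bar R_{d\de}$ is graded Morita superequivalent to $R^{\chi_0}_{d\de}=\hC_d$. By
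(F1) and Theorem~\ref{TB}, it is graded Morita superequivalent to $T(n,d)$ for
$n\ge d$. These equivalences are defined over $\Z$, so they extend to every
commutative ring $\Bbbk$.\qed

\end{document}
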